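\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ipres}[2]{\mathrm{Inv}\langle #1\mid #2\rangle}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Cor}[T]{Corollary}
\newtheorem{Ques}[T]{Question}
\theoremstyle{definition}
\newtheorem{Def}[T]{Definition}

\begin{document}

\title[Inverse monoids beyond tree-like Sch\"utzenberger graphs]{The word problem for inverse monoids\\ beyond tree-like Sch\"utzenberger graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M05, 20M18, 20F10, 20F67, 05C63}
\keywords{word problem, finitely presented inverse monoid, hyperbolic group, virtually free group, thick end, quasi-arc}

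\begin{abstract}
We prove that a hyperbolic group $G$ is virtually free if and only if every finitely presented $E$-unitary inverse monoid with greatest group image $G$ has solvable word problem. When $G$ is not virtually free, there is an unsolvable example all of whose Sch\"utzenberger graphs are isometric to the Cayley graph of $G$. We also prove that a Sch\"utzenberger graph of an arbitrary finitely presented inverse monoid is either quasi-isometric to a tree or has a thick end. It follows that no minor-closed condition on Sch\"utzenberger graphs guarantees a solvable word problem for any monoids other than tree-like ones.
\end{abstract}

\maketitle

\section{Introduction}

Whether a finitely presented group has solvable word problem depends only on the large scale geometry of its Cayley graph, and by the work of Dehn and Gromov, negative curvature is enough. The simplest negatively curved groups are the virtually free ones. Among finitely generated groups they are characterized by each of the following properties:
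\begin{itemize}
\item the Cayley graph is quasi-isometric to a tree;
\item the word problem is a context-free language \cite{MS,Dun};
\item no end of the Cayley graph contains infinitely many disjoint rays \cite{Woess}.
\end{itemize}

For an inverse monoid, the place of the Cayley graph is taken by the family of Sch\"utzenberger graphs, which control the word problem by the work of Stephen \cite{Ste}. Many solutions of word problems, such as that of Margolis and Meakin \cite{MM}, exploit a resemblance between these graphs and trees. Gray, Silva and Szak\'acs \cite{GSS} set out to find how much of the geometric theory of groups survives. They called an inverse monoid \emph{tree-like} if its Sch\"utzenberger graphs are quasi-isometric to trees, and solved the word problem for finitely presented tree-like inverse monoids. Rodaro \cite{Rod} then showed that these are characterized by a context-freeness condition, as in the group case. Further work on the geometry of inverse monoids includes \cite{KS,DRSST}.

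Gray, Silva and Szak\'acs also found a finitely presented inverse monoid with hyperbolic Sch\"utzenberger graphs and unsolvable word problem. Its unsolvability is imported, through the Rips construction, from a hyperbolic group with a pathological subgroup. This left room for a better theorem between the two results. One could hope, for instance, that the word problem is solvable when the Sch\"utzenberger graphs look like the hyperbolic plane, or like a well-behaved hyperbolic group.

We show that tree-likeness is the exact dividing line, in two senses.
\begin{itemize}
\item A hyperbolic group $G$ is virtually free if and only if all finitely presented $E$-unitary inverse monoids with greatest group image $G$ have solvable word problem. It is equivalent to ask this of all finitely presented inverse monoids whose Sch\"utzenberger graphs are quasi-isometric to $G$ (Theorem \ref{main}). The same holds for Coxeter, Artin and $3$-manifold groups.
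\item A minor-closed condition on Sch\"utzenberger graphs guarantees a solvable word problem if and only if it forces the monoid to be tree-like (Theorem \ref{minor}).
\end{itemize}
The second statement rests on a structure theorem, proved in Section \ref{Sec.ends}: a Sch\"utzenberger graph of a finitely presented inverse monoid is tree-like if and only if it has no thick end. This is the inverse monoid version of the third characterization above, although Sch\"utzenberger graphs may have no symmetry at all. Along the way we answer Questions 6.1 and 6.3 of \cite{GSS} (Theorem \ref{halfplane} and Corollary \ref{vfree}).

Our unsolvable examples run a Turing machine along successive rows of vertices. This idea is familiar from tiling problems; see \cite{AK,ABM} for Baumslag--Solitar and surface groups. For inverse semigroups with abelian covers, unsolvability was proved by Meakin and Sapir \cite{MeS}. The closest result to Theorem \ref{main} is Bartholdi's theorem \cite{Bar} that the domino problem is undecidable on hyperbolic groups which are not virtually free. It cannot be applied here. A tiling may guess a structure and reject bad guesses, whereas Stephen's procedure only ever adds and identifies edges. It can neither guess, nor test that a vertex is still unused. We therefore need rows that are produced by a finite automaton and are certain never to collide. In Section \ref{Sec.hyp} we construct them in every one-ended hyperbolic group. The construction is a finite-state version of the quasi-arc method of Bonk and Kleiner \cite{BK}, and uses a straightening lemma of Mackay \cite{Mac}.

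We do not know whether Theorem \ref{main} holds for all finitely presented groups. This is among the questions in the last section.

\section{Preliminaries}

\subsection{Graphs}
Our graphs are labeled over a finite alphabet $A\cup A^{-1}$, and their edges come in inverse pairs. A graph is \emph{deterministic} if no two edges have the same label and initial vertex. In that case $xu$ denotes the end of the path labeled $u$ starting at $x$, if there is one. Distances, ends and minors refer to the underlying simple undirected graph. We identify a set $X$ of vertices with the subgraph it induces, and write $X^{+r}$ for the set of vertices within distance $r$ of $X$. We write $\partial X$ for the set of vertices of $X$ having a neighbor outside $X$.

A connected graph is \emph{tree-like} if it is quasi-isometric to a tree. By \cite[Proposition 3.1]{GSS}, this happens if and only if its vertex set has a partition into parts of bounded diameter whose quotient graph is a tree.

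An \emph{end} is a class of rays, two rays being equivalent if no finite set separates their tails. An end is \emph{thick} if it contains infinitely many disjoint rays, and \emph{thin} otherwise. We use two standard consequences of the theorems of Halin and Menger, for a connected locally finite graph $\Gamma$; see \cite[Chapter 8]{Die}.
\begin{itemize}
\item[(E1)] For a thin end $\omega$ there is an $m$ with the following property. For each finite set $B$ there is a set $S$ of at most $m$ vertices such that the component of $\Gamma\setminus S$ containing the tails of $\omega$ is disjoint from $B$.
\item[(E2)] $\Gamma$ has a thick end if and only if it has the grid $\N\times\N$ as a minor.
\end{itemize}

\subsection{Inverse monoids}
Let $M=\Ipres{A}{R}$ be finitely presented, and let $K\geq 2$ bound the lengths of the words occurring in $R$. The Sch\"utzenberger graph $\Sch(w)=\Sch_M(w)$ of a word $w$ is the subgraph of the Cayley graph induced by the $\mathcal R$-class of $w$. Its base vertex is $x_0=ww^{-1}$, and $w$ labels a path from $x_0$ to the vertex $w$. We have $wu=w$ in $M$ if and only if $u$ labels a closed path at the vertex $w$. Sch\"utzenberger graphs of $\mathcal D$-related elements are isomorphic.

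A graph is \emph{$P$-complete} if, for each relation $r=s$ in $R$ and all vertices $x,y$, the word $r$ labels a path from $x$ to $y$ exactly when $s$ does. Stephen's construction \cite{Ste} gives the following universal property.

\begin{Prop}\label{universal}
The graph $\Sch(w)$ is deterministic and $P$-complete. If $\Delta$ is deterministic and $P$-complete, and $w$ labels a path starting at $y\in\Delta$, then there is a unique morphism $\Sch(w)\to\Delta$ taking $x_0$ to $y$.
\end{Prop}

The greatest group image of $M$ is the group with the same presentation. The monoid is \emph{$E$-unitary} if and only if the natural map embeds each Sch\"utzenberger graph in the Cayley graph of that group.

We need two results of Gray, Silva and Szak\'acs, numbered as in the arXiv version of their paper.

\begin{T}[{\cite[Theorem 4.15]{GSS}}]\label{solv}
Finitely presented tree-like inverse monoids have uniformly solvable word problem.
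\end{T}

For $X\subseteq \Sch(w)$ with $x_0\notin X$, let $\Out(X)$ be the union of the components of $\Sch(w)\setminus X$ which do not contain $x_0$.

\begin{Prop}[{\cite[Lemmas 4.1--4.3]{GSS}}]\label{outer}
Let $X,Y$ be connected subgraphs of $\Sch(w)$ which avoid the path labeled $w$ from $x_0$. Let $\varphi\colon X^{+K}\to Y^{+K}$ be an isomorphism of labeled graphs which takes $X$ onto $Y$, and $X^{+K}\cap\Out(X)$ onto $Y^{+K}\cap\Out(Y)$. Then $\varphi$ extends to an isomorphism $X^{+K}\cup\Out(X)\to Y^{+K}\cup\Out(Y)$.
\end{Prop}

\section{Equivalent characterizations of tree-like Sch\"utzenberger graphs}
\label{Sec.ends}

In this section we prove the following theorem.

\begin{T}\label{thick}
For a Sch\"utzenberger graph $\Gamma$ of a finitely presented inverse monoid, the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is tree-like;
\item $\Gamma$ has no thick end;
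\item $\Gamma$ does not have the grid $\N\times\N$ as a minor.
\end{enumerate}
\end{T}

The theorem is not a statement about coarsely simply connected graphs in general. A chain of larger and larger finite square grids, glued at opposite corners, satisfies (2) but not (1). The proof shows that a finite presentation cannot produce such a chain.

Put $\Gamma=\Sch(w)$. We begin with a version of the familiar fact that minimal cuts in finitely presented groups are coarsely connected \cite{BB}.

\begin{Lemma}\label{bond}
If $U\subseteq\Gamma$ and its complement are connected, and $\partial U$ is finite and nonempty, then $\partial U$ has diameter at most $K|\partial U|$.
\end{Lemma}

\begin{proof}
Otherwise $\partial U$ is the disjoint union of nonempty sets $S_1,S_2$ with $d(S_1,S_2)>K$. Give weight $1\in\Z/2$ to the edges between $S_1$ and the complement of $U$, and weight $0$ to all other edges.

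A closed path labeled $rs^{-1}$, where $r=s$ is a relation, has diameter at most $K$. If it misses $S_1$, its weight is $0$. If it meets $S_1$, then it misses $S_2$, so its weight counts all its crossings between $U$ and the complement, and is again $0$. Hence the double cover of $\Gamma$ defined by the weights is $P$-complete. By Proposition \ref{universal} this cover has a section, so every closed path has weight $0$. But since $U$ and its complement are connected, some closed path leaves $U$ once through $S_1$ and returns once through $S_2$. It has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Conditions (2) and (3) are equivalent by (E2).

(1) $\Rightarrow$ (2). Here we only use that $\Gamma$ has bounded degree. There is a partition into parts of at most $m$ vertices whose quotient is a locally finite tree. Each ray of $\Gamma$ determines an end of this tree, and equivalent rays determine the same end. Any finite family of equivalent rays therefore passes through a common part, so at most $m$ of them are disjoint.

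(2) $\Rightarrow$ (1). Write $|y|=d(x_0,y)$. A \emph{layer} of level $i$ is the set of vertices with $|y|=i$ in one component of $\{y:|y|\geq i\}$. The layers partition $\Gamma$. An edge joins vertices of one layer or of layers of consecutive levels, and each layer of level $i+1$ is adjacent to exactly one layer of level $i$. So the quotient is a locally finite rooted tree.

If $U$ is a component of $\{y:|y|\geq i\}$ with $i\geq1$, then $\partial U$ is the corresponding layer. The complement of $U$ is connected, because a geodesic from $x_0$ which enters $U$ stays there. By Lemma \ref{bond}, if the layers have bounded cardinality then $\Gamma$ is tree-like.

Suppose that $\Gamma$ is not tree-like. For each $n$, choose a layer $L_n$ with at least $n$ vertices and \emph{of least possible level}. By K\"onig's lemma there are components $U_i$ of $\{y:|y|\geq i\}$ such that $U_0\supseteq U_1\supseteq\cdots$, each containing infinitely many of the $L_n$. There is also a ray with a tail in every $U_i$. We claim that its end $\omega$ is thick.

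Assume that $\omega$ is thin, and let $m$ be as in (E1). Let $r>|w|+Km$, where $|w|$ is the length of $w$. Apply (E1) to the ball $B$ of radius $r$ about $x_0$, obtaining a set $S$ and a component $C$ of $\Gamma\setminus S$. Let $D$ be the component of $\Gamma\setminus C$ containing $B$. Then $\Gamma\setminus D$ is connected and $\partial D\subseteq S$. Choose $x\in\partial D$, so that $|x|\geq r$. By Lemma \ref{bond}, $\partial D$ lies in the ball $X$ of radius $Km$ about $x$. This ball avoids the path labeled $w$, and $C\setminus X\subseteq\Out(X)$. For large $i$, the connected set $U_i$ misses $S\cup X$ and meets $C$, so $U_i\subseteq \Out(X)$.

We have found such balls $X$, all of the same radius, arbitrarily far from $x_0$. To each we attach the pointed labeled graph $(X^{+K},x)$, its subset $X^{+K}\cap\Out(X)$, and the function $y\mapsto|y|-|x|$ on $X$. There are finitely many possibilities up to isomorphism. So two of the balls, $X$ and $X'$, carry isomorphic data and have centers with $|x'|<|x|$. Proposition \ref{outer} extends the isomorphism of the data to an isomorphism
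\[
\psi\colon X\cup\Out(X)\to X'\cup\Out(X').
\]
For $y\in X\cup\Out(X)$ we have $|y|=\min_{z\in X}(|z|+d'(z,y))$, where $d'$ is the distance within $X\cup\Out(X)$. The same formula holds for $X'$. Hence $\psi$ lowers all levels by $|x|-|x'|$.

Choose $i$ greater than all levels in $X$ and with $U_i\subseteq\Out(X)$, and choose $L_n\subseteq U_i$. For $j\geq i$, a component of $\{y:|y|\geq j\}$ which meets $\Out(X)$ lies in $\Out(X)$, and similarly for $X'$ at the lowered level. So $\psi(L_n)$ is a layer. It has the same cardinality as $L_n$ and a smaller level, contrary to the choice of $L_n$.
\end{proof}

Unlike condition (1), condition (2) visibly passes to subgraphs. This gives an affirmative answer to \cite[Question 6.3]{GSS}.

\begin{Cor}\label{vfree}
A finitely presented $E$-unitary inverse monoid whose greatest group image is virtually free is tree-like, and hence has solvable word problem.
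\end{Cor}

\begin{proof}
The Cayley graph of the group is tree-like and of bounded degree, so it has no thick end. Neither do the Sch\"utzenberger graphs, which embed in it. Apply Theorems \ref{thick} and \ref{solv}.
\end{proof}

\section{Computation in Sch\"utzenberger graphs}
\label{Sec.comp}

In this section we give a criterion under which an inverse monoid can be made to have unsolvable word problem without any change to its geometry.

\subsection{Coloring rules}
Let $M=\Ipres AR$ be finitely presented, and let $C$ be a finite set of \emph{colors}. A \emph{rule} consists of premises $(u_1,c_1),\dots,(u_k,c_k)$ and a conclusion $(v,c)$, where the $u_j$ and $v$ are words over $A\cup A^{-1}$, and the $c_j$ and $c$ are colors. In a deterministic graph it reads as follows: if each $xu_j$ exists and has color $c_j$, and $xv$ exists, then $xv$ has color $c$. A vertex may have several colors.

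Fix finitely many rules. For a set $F$ of pairs (vertex, color), let $\cl(F)$ be the least set containing $F$ and closed under the rules. Let $M'$ be the inverse monoid with generators $A\cup C$ and the following relations: those of $R$; the relation $c^2=c$ for each color; and for each rule, the relation
\[
p\,vv^{-1}=p\,vcv^{-1},\qquad\text{where } p=(u_1c_1u_1^{-1})\cdots(u_kc_ku_k^{-1}).
\]
We call $M'$ a \emph{coloring extension} of $M$. It is finitely presented.

For a word $w$ in the generators of $M'$, let $\bar w$ be obtained by deleting the colors and their inverses. Let $F_w$ consist of the pairs $(x_0\bar u,c)$ in $\Sch_M(\bar w)$ such that $uc^{\pm1}$ is a prefix of $w$.

\begin{Lemma}\label{color}
The graph $\Sch_{M'}(w)$ is obtained from $\Sch_M(\bar w)$ by adding a loop labeled $c$ at $x$ for each $(x,c)\in\cl(F_w)$. The monoids $M$ and $M'$ have the same greatest group image, and $M'$ is $E$-unitary if $M$ is.
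\end{Lemma}

\begin{proof}
The graph described is connected, deterministic and $P$-complete for $M'$, and $w$ can be read in it from $x_0$. It suffices to check that it has the universal property of Proposition \ref{universal}.

Let $\Delta$ be deterministic and $P$-complete for $M'$, and suppose that $w$ can be read from $y$. If $x\xrightarrow{c}x'$ is an edge of $\Delta$, then $c^2=c$ gives an edge $x'\xrightarrow{c}x'$, so $x=x'$ by determinism. Thus all edges labeled by colors are loops, and $\bar w$ can be read from $y$. We obtain a morphism $\Sch_M(\bar w)\to\Delta$. The pairs $(x,c)$ for which the image of $x$ has a $c$-loop include $F_w$, and are closed under the rules. So the morphism extends to the added loops.

In a group the colors become trivial, and the new relations hold automatically. Both monoids therefore have the same greatest group image, and the maps from corresponding Sch\"utzenberger graphs to it agree on vertices.
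\end{proof}

\subsection{Scaffolds}
Let $\Gamma$ be a deterministic graph. Let $\Sigma$ be a finite alphabet, with a word $u_\sigma$ over $A\cup A^{-1}$ assigned to each $\sigma\in\Sigma$. A \emph{row} with label $\sigma_1\cdots\sigma_\ell$ is a sequence of vertices $x_1,\dots,x_\ell$ with $x_{i+1}=x_iu_{\sigma_i}$ for $i<\ell$.

A \emph{block} is a pair $(v,\beta)$, where $v$ is a word over $A\cup A^{-1}$ and $\beta\in\Sigma^+$. Suppose that a block $(v_i,\beta_i)$ is assigned to each position of a row. The corresponding \emph{refinement}, if it exists, is the row with label $\beta_1\cdots\beta_\ell$ in which the portion labeled $\beta_i$ starts at $x_iv_i$, for every $i$.

\begin{Def}
A \emph{scaffold} in $\Gamma$ consists of an alphabet $\Sigma$ as above, a finite set $\mathcal B$ of blocks, a rational language $\mathcal L\subseteq(\Sigma\times\mathcal B)^*$, and a nonempty set of \emph{good} rows, satisfying the following conditions.
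\begin{itemize}
\item[(S1)] The label of each good row is the first component of some word in $\mathcal L$.
\item[(S2)] Every such word defines a refinement which is again a good row, and its last block has $|\beta_\ell|\geq2$. We call these refinements the \emph{successors} of the row.
\item[(S3)] In a sequence of good rows, each a successor of the previous one, no vertex occurs twice.
\end{itemize}
\end{Def}

\begin{T}\label{scaffold}
If some Sch\"utzenberger graph of a finitely presented inverse monoid $M$ has a scaffold, then some coloring extension of $M$ has unsolvable word problem.
\end{T}

\begin{proof}
Let the scaffold lie in $\Gamma=\Sch_M(e)$. Fix a deterministic Turing machine with a one-way infinite tape and unsolvable halting problem, and let halting configurations be their own successors.

We first put the machine into the rows. Write a configuration as a word of tape symbols, with the state attached to the scanned symbol, and ending in an unscanned blank. Allow a padding symbol $\#$ to be inserted anywhere. One step of the machine is then a length-preserving map $\tau_1\cdots\tau_\ell\mapsto\tau_1'\cdots\tau_\ell'$ which fixes the padding, and whose graph is a rational language.

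Enlarge $\Sigma$ so that each letter also carries a symbol $\tau$, and records whether it is first in its row and whether it is last. In a successor, require that the first letter of the $i$th block carries $\tau_i'$, that the last letter of the last block carries a blank, and that all other letters carry $\#$. These requirements are rational, and can be met because $|\beta_\ell|\geq 2$. We obtain a scaffold whose good rows are the old ones decorated with padded configurations. Passing to any successor performs one step of the machine. From now on $\Sigma$, $\mathcal B$ and $\mathcal L$ refer to this scaffold.

Next we make the choice of a successor deterministic, using the two-pass decomposition of rational functions due to Elgot and Mezei \cite{EM}. Take a finite automaton for $\mathcal L$ with initial state $q_0$ and set of terminal states $Q_T$. For a set $Q$ of states and $\sigma\in\Sigma$, let $\sigma^{-1}Q$ be the set of states from which some transition with first component $\sigma$ leads into $Q$. For each $q\in\sigma^{-1}Q$ fix one such transition, and call it $\theta(q,\sigma,Q)$.

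Given a good row with label $\sigma_1\cdots\sigma_\ell$, put $Q_\ell=Q_T$ and $Q_i=\sigma_{i+1}^{-1}Q_{i+1}$. By (S1), $q_0\in\sigma_1^{-1}Q_1$. Starting from $q_0$, let $q_i$ be the target of $\theta(q_{i-1},\sigma_i,Q_i)$. These transitions form a successful path, so they define a successor, which we call \emph{canonical}.

The colors are the letters of $\Sigma$, the states, the sets of states, and one more color $h$. The rules are as follows.
\begin{enumerate}
\item A vertex colored by a last letter gets the color $Q_T$. A vertex colored by a first letter gets the color $q_0$.
\item If $x$ has a color $\sigma$ which is not last, and $xu_\sigma$ has colors $\sigma'$ and $Q$, then $x$ gets the color $\sigma'^{-1}Q$.
\item Suppose that $x$ has colors $q,\sigma,Q$, and that $\theta(q,\sigma,Q)$ has target $q'$ and block $(v,\sigma_1'\cdots\sigma_k')$. Then $xvu_{\sigma_1'}\cdots u_{\sigma_{j-1}'}$ gets the color $\sigma_j'$, for $1\leq j\leq k$. If $\sigma$ is not last, then $xu_\sigma$ gets the color $q'$.
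\item A vertex whose letter carries a halting state gets the color $h$. Every neighbor of a vertex of color $h$ gets the color $h$.
\end{enumerate}

Let $F=\{(x_i,\sigma_i)\}$ describe a good row, and consider the infinite sequence of its canonical successors. In each of these rows, including the first, give the $i$th vertex its three colors $\sigma_i$, $Q_i$ and $q_{i-1}$. All these colors are derived from $F$ by rules (1)--(3), one row after another. By (S3), each vertex involved has exactly one color of each of the three kinds, so this coloring is closed under rules (1)--(3). It is therefore $\cl(F)$, apart from the color $h$. Thus every vertex gets the color $h$ if the machine halts from the configuration in the first row, and no vertex does otherwise.

Finally, fix one good row of the original scaffold. Successors are longer than their predecessors and can be computed from the automaton. So for any input to the machine we can compute a good row long enough to hold the initial configuration, in the form of its label $\sigma_1\cdots\sigma_\ell$ and words $p_i$ labeling paths in $\Gamma$ from $e$ to its vertices. Put
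\[
w=e\,(p_1\sigma_1p_1^{-1})\cdots(p_\ell\sigma_\ell p_\ell^{-1}).
\]
Then $\bar w=e$ in $M$, and $F_w$ describes this row. By Lemma \ref{color}, $wh=w$ in the coloring extension if and only if the machine halts.
\end{proof}

\subsection{First examples}
Every Baumslag--Solitar group is of the form $BS(m,n)=\langle a,t\mid a^mt=ta^n\rangle$ with $1\leq m\leq|n|$.

\begin{Lemma}\label{BS}
The Cayley graph of $BS(m,n)$ has a scaffold. When $m=1$ and $n\geq1$, it uses only positive edges between the vertices $t^ka^i$ with $k,i\geq0$.
\end{Lemma}

\begin{proof}
The good rows are the sequences $t^ka^{\varepsilon mi}$ $(0\leq i<\ell)$, where $k\geq0$ and $\varepsilon$ is the sign of $n^k$. All their letters are $\varepsilon$, with $u_\varepsilon=a^{\varepsilon m}$. If $\varepsilon'$ is the sign of $\varepsilon n$, then $t^ka^{\varepsilon mi}t=t^{k+1}a^{\varepsilon'|n|i}$.

Let the $i$th block consist of the vertices $t^{k+1}a^{\varepsilon'mj}$ with $|n|i\leq mj<|n|(i+1)$, and add one more vertex to the last block. The blocks are nonempty. The $i$th one is reached from the $i$th vertex by the word $ta^{\varepsilon'r}$, where $0\leq r<m$ and $r\equiv-|n|i \pmod m$. These data depend only on $\varepsilon$, on $i$ modulo $m$, and on whether $i$ is last, so they define a rational language. Condition (S3) holds because the elements $t^ka^i$ are distinct.
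\end{proof}

\begin{T}\label{minor}
Let $\mathcal C$ be a class of graphs closed under taking minors. The following conditions are equivalent:
\begin{enumerate}
\item every finitely presented inverse monoid with all Sch\"utzenberger graphs in $\mathcal C$ has solvable word problem;
\item every such inverse monoid is tree-like;
\item the grid $\N\times\N$ does not belong to $\mathcal C$.
\end{enumerate}
\end{T}

\begin{proof}
Theorem \ref{thick} gives (3) $\Rightarrow$ (2), and Theorem \ref{solv} gives (2) $\Rightarrow$ (1). For (1) $\Rightarrow$ (3), consider the direct product of two bicyclic monoids,
\[
\Ipres{a,t}{aa^{-1}=tt^{-1}=1,\ at=ta,\ at^{-1}=t^{-1}a}.
\]
Each of its Sch\"utzenberger graphs is the grid $\N\times\N$, which has a scaffold by Lemma \ref{BS} with $m=n=1$. By Theorem \ref{scaffold} and Lemma \ref{color}, some coloring extension has unsolvable word problem and, apart from loops, the same Sch\"utzenberger graphs.
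\end{proof}

\section{Hyperbolic Sch\"utzenberger graphs}
\label{Sec.hyp}

The main result of this section is the following.

\begin{T}\label{main}
For a hyperbolic group $G$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ is virtually free;
\item every finitely presented $E$-unitary inverse monoid with greatest group image $G$ is tree-like;
\item every such inverse monoid has solvable word problem;
\item every finitely presented inverse monoid whose Sch\"utzenberger graphs are all quasi-isometric to $G$ has solvable word problem.
\end{enumerate}
If $G$ is not virtually free, then there is a finitely presented $E$-unitary inverse monoid with greatest group image $G$ and unsolvable word problem, each of whose Sch\"utzenberger graphs is the Cayley graph of $G$ with loops added.
\end{T}

The work lies in constructing a scaffold.

\begin{T}\label{hypscaffold}
The Cayley graph of a one-ended hyperbolic group has a scaffold.
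\end{T}

The rows will be paths on larger and larger spheres about the identity. An automaton can only compare entries which are close together in a row, so we need a reason for distant entries to be distinct. We arrange that entries which are close in the group are close in the row. A collision in the next row could then only come from nearby entries of the present one, where the automaton can see it. The difficulty is to reproduce this property at every step with the same constants.

\subsection{Arcs in the boundary}
Let $G$ be a one-ended hyperbolic group with a fixed word metric. Let $S_n$ be the sphere of radius $n$ about $1$, and let $(\cdot|\cdot)$ be the Gromov product at $1$. For each $\xi\in\partial G$ fix a geodesic ray from $1$ to $\xi$, and let $\xi(n)$ be its vertex in $S_n$. Put $d_n(\xi,\eta)=d(\xi(n),\eta(n))$. There is an integer $c\geq1$ with the following standard properties; see \cite[Chapter III.H]{BH}.
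\begin{itemize}
\item[(G1)] If $g,g'\in S_n$ lie on geodesics from $1$ to $y,y'\in G\cup\partial G$ respectively, then $d(g,g')$ differs from $2\max\{n-(y|y'),0\}$ by at most $c$.
\item[(G2)] Every $g\in S_n$ is within distance $c$ of $\xi(n)$ for some $\xi\in\partial G$.
\end{itemize}

With a visual metric $\rho$, the boundary $\partial G$ is compact and doubling. It is also \emph{linearly connected}: any two points $\xi,\eta$ lie on an arc of diameter at most a fixed multiple of $\rho(\xi,\eta)$. See \cite[Proposition 4]{BK}, and \cite{Mac} for the passage from connected sets to arcs. We write $J[x,y]$ for the subarc of an arc $J$ between $x$ and $y$.

\begin{Prop}[{Mackay \cite[Proposition 2.1]{Mac}}]\label{mackay}
For a complete, doubling, linearly connected metric space there are constants $s,S>0$ with the following property. For each arc $I$ and each $\iota>0$ there are an arc $J$ with the same endpoints, and a map $f\colon J\to I$, not necessarily continuous, such that for all $x,y\in J$:
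\begin{itemize}
\item $J[x,y]$ lies in the $\iota$-neighborhood of $I[f(x),f(y)]$;
\item if $\rho(x,y)<s\iota$, then $J[x,y]$ has diameter less than $S\iota$.
\end{itemize}
\end{Prop}

\begin{Lemma}\label{arcs}
After enlarging $c$, the following hold for all $n,r\geq0$.
\begin{itemize}
\item[(A1)] If $d_n(\xi,\eta)\leq r$, then $\xi$ and $\eta$ are joined by a possibly degenerate arc of $d_n$-diameter at most $r+c$.
\item[(A2)] For each arc $I$ there are an arc $J$ with the same endpoints, and a map $f\colon J\to I$, such that for all $x,y\in J$:
\begin{itemize}
\item[(i)] each point of $J[x,y]$ is within $d_n$-distance $r+c$ of a point of $I[f(x),f(y)]$;
\item[(ii)] if $d_n(x,y)\leq r$, then $J[x,y]$ has $d_n$-diameter at most $r+c$.
\end{itemize}
\end{itemize}
\end{Lemma}

\begin{proof}
The metric $\rho(\xi,\eta)$ is within a constant factor of $e^{-\epsilon(\xi|\eta)}$, for some $\epsilon>0$. Put $\kappa=e^{-\epsilon(n-r/2)}$. By (G1), $d_n(\xi,\eta)\leq r$ implies $\rho(\xi,\eta)\leq\lambda\kappa$, where $\lambda$ is independent of $n$ and $r$. Conversely, for fixed $\mu$, the bound $\rho(\xi,\eta)\leq\mu\kappa$ implies $d_n(\xi,\eta)\leq r+c_\mu$, where $c_\mu$ is independent of $n$ and $r$. Now (A1) follows from linear connectivity, and (A2) from Proposition \ref{mackay} with $\iota=2\lambda\kappa/s$.
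\end{proof}

We now fix $c$. Let $L$ be the number of elements in a ball of radius $14c$, and put $N=16cL$. Call a sequence $g_1,\dots,g_\ell$ in one sphere $S_n$ \emph{straight} if
\begin{itemize}
\item[(a)] its entries are distinct, and $d(g_i,g_{i+1})\leq c$ for $i<\ell$;
\item[(b)] $d(g_i,g_j)\leq13c$ implies $|i-j|\leq L$.
\end{itemize}

\begin{Lemma}\label{sample}
Let $J$ be an arc from $\xi$ to $\xi'$ satisfying (A2)(ii) at level $n$ with $r=13c$. There are points $\xi=\eta_1,\dots,\eta_k$, in this order on $J$, such that $\eta_1(n),\dots,\eta_k(n)$ is straight and $\eta_k(n)=\xi'(n)$.
\end{Lemma}

\begin{proof}
By (G1), sufficiently close points of $\partial G$ have $d_n$-distance at most $c$. So there is a finite sequence along $J$, from $\xi$ to $\xi'$, whose consecutive terms have $d_n$-distance at most $c$. Retain $\xi$. Having retained $\eta$, skip to the term following the last one that has the same $n$th vertex as $\eta$, and retain it if it exists. This gives (a), and $\eta_k(n)=\xi'(n)$. If $d_n(\eta_i,\eta_j)\leq 13c$, then the vertices with indices from $i$ to $j$ are distinct and lie within $14c$ of $\eta_i(n)$. This gives (b).
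\end{proof}

\subsection{From one sphere to the next}
Two elements of $S_{n+N}$ at distance at most $2N$ have Gromov product at least $n$. So (G1) yields:
\begin{itemize}
\item[($*$)] geodesics from $1$ to two such elements meet $S_n$ at distance at most $c$ from each other.
\end{itemize}
Call $g'\in S_{n+N}$ a \emph{child} of $g\in S_n$ if some geodesic from $1$ to $g'$ meets $S_n$ within distance $6c$ of $g$. Combining ($*$) with (b), we obtain:
\begin{itemize}
\item[($**$)] if $g_1,\dots,g_\ell$ is straight, and a child of $g_i$ is within distance $2N$ of a child of $g_j$, then $|i-j|\leq L$.
\end{itemize}

\begin{Lemma}\label{next}
Let $g_1,\dots,g_\ell\in S_n$ be straight, with $\ell\geq8L$. Then there is a straight sequence in $S_{n+N}$, divided into $\ell$ consecutive portions of at least two entries each, such that every entry of the $i$th portion is a child of some $g_q$ with $|q-i|\leq18L$.
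\end{Lemma}

\begin{proof}
Put $m=n+N$. By (G2), choose $\xi_i$ with $d(\xi_i(n),g_i)\leq c$. Then $\xi_i(m)$ is a child of $g_i$, and $\xi_1\neq\xi_\ell$ by (b). By (A1), join $\xi_i$ to $\xi_{i+1}$ by an arc $I_i$ of $d_n$-diameter at most $4c$. Every $\xi\in I_i$ satisfies $d(\xi(n),g_i)\leq5c$.

The union of the $I_i$ contains an arc $I$ from $\xi_1$ to $\xi_\ell$ with a nondecreasing function $\nu$ on it such that $\xi\in I_{\nu(\xi)}$ for all $\xi\in I$. Indeed, given such an arc ending at $\xi_i$, follow it to its first point on $I_i$, and continue along $I_i$ to $\xi_{i+1}$.

Apply (A2) to $I$ at level $m$ with $r=13c$, obtaining $J$ and $f$. Then apply Lemma \ref{sample} at level $m$, obtaining $\eta_1,\dots,\eta_k$. Put
\[
g_j'=\eta_j(m),\qquad q_j=\nu(f(\eta_j)).
\]
The sequence $(g'_j)$ is straight. Taking $x=y$ in (A2)(i) gives $d_m(\eta_j,f(\eta_j))\leq14c\leq 2N$. So by ($*$), $g_j'$ is a child of $g_{q_j}$. Now ($**$) gives
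\begin{equation}\label{steps}
q_1\leq1+L,\qquad q_k\geq\ell-L,\qquad |q_{j+1}-q_j|\leq L.
\end{equation}
It also shows that if $|q_j-q_{j'}|>L$ then $d(g_j',g_{j'}')>2N$. By (a), therefore,
\begin{equation}\label{far}
|q_j-q_{j'}|>L\quad\Longrightarrow\quad|j-j'|>2N/c=32L.
\end{equation}

Next we show that the sequence $(q_j)$ is almost monotone. Let $j\leq j'$. Then $\eta_j\in J[\eta_1,\eta_{j'}]$, so there is a point $\zeta\in I[f(\eta_1),f(\eta_{j'})]$ with $d_m(\eta_j,\zeta)\leq14c$. Since $\zeta(m)$ is a child of $g_{\nu(\zeta)}$, we get
\[
q_j\leq\nu(\zeta)+L\leq\max\{q_1,q_{j'}\}+L\leq q_{j'}+2L.
\]
So the nondecreasing sequence $\bar q_j=\max_{i\leq j}q_i$ satisfies $q_j\leq\bar q_j\leq q_j+2L$. It also satisfies the three inequalities (\ref{steps}).

Divide $\{1,\dots,\ell\}$ into intervals having between $8L$ and $16L$ elements, and let $[\alpha,\beta]$ be one of them. The indices $j$ with $\bar q_j\in[\alpha,\beta]$ form an interval $[j_0,j_1]$. By (\ref{steps}) it is nonempty, with $\bar q_{j_0}\leq\alpha+L$ and $\bar q_{j_1}\geq\beta-L$. Hence
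\[
q_{j_1}-q_{j_0}\geq\beta-\alpha-4L>L,
\]
and $j_1-j_0>32L$ by (\ref{far}). We can therefore cut $[j_0,j_1]$ into consecutive portions of size at least two, numbered $\alpha,\dots,\beta$. If $j$ lies in one of them, then $\alpha-2L\leq q_j\leq\beta$, so $q_j$ differs from the number of that portion by at most $18L$.
\end{proof}

To recognize children with finite memory, we use Cannon's theorem that $G$ has finitely many cone types \cite{Can}. Put
\[
\cone(g)=\{u\in G:|gu|=|g|+|u|\}.
\]
Only finitely many sets arise in this way. For $u\in\cone(g)$, the set $\cone(gu)$ is determined by $\cone(g)$ and $u$. Define the \emph{type} of $g$ to be the set of pairs $(p,\cone(gp))$ with $|p|\leq7c$ and $|gp|=|g|$. There are finitely many types.

\begin{Lemma}\label{types}
The type of $g$ and the element $g^{-1}g'$ determine whether $g'$ is a child of $g$. If it is, they also determine the type of $g'$.
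\end{Lemma}

\begin{proof}
The children of $g$ are the elements $gpu$, where $(p,C)$ is in the type of $g$, $|p|\leq6c$, $u\in C$ and $|u|=N$. Let $g'$ be one of them, and let $d(y,g')\leq7c$. By ($*$), we have $|y|=|g'|$ if and only if $y=gpu$ for some $(p,C)$ in the type of $g$ and some $u\in C$ with $|u|=N$. In that case $C$ and $u$ determine $\cone(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypscaffold}]
The good rows are the straight sequences of length at least $8L$. They exist: apply (A2) and Lemma \ref{sample} to any arc, at a level $n$ so large that its endpoints have $d_n$-distance more than $8cL$.

The letter $\sigma$ at $g_i$ records the type of $g_i$ and the element $g_i^{-1}g_{i+1}$, which is taken to be $1$ for the last entry. Let $u_\sigma$ be a fixed word for this element. In Lemma \ref{next}, the entries of the $i$th portion are distinct and lie within $N+6c+18Lc$ of $g_i$. So a finite set $\mathcal B$ of blocks suffices to describe all the portions which arise there.

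Let $\mathcal L$ express the following conditions on a row and an assignment of blocks.
\begin{itemize}
\item[(R1)] Each block has at least two entries. Each entry of the $i$th block is a child of some $g_q$ with $|q-i|\leq18L$, and its letter records its correct type.
\item[(R2)] Consecutive new entries, within a block or across adjacent blocks, are at distance at most $c$, and the letters record the correct steps.
\item[(R3)] Two new entries in different positions, whose block numbers differ by at most $37L$, are distinct. If they are at distance at most $13c$, then their positions differ by at most $L$.
\end{itemize}
The relative position in $G$ of two entries, old or new, is computed from the letters and blocks between them. By this and Lemma \ref{types}, each condition is a test on a bounded number of consecutive letters of a word over $\Sigma\times\mathcal B$, including the detection of its ends. So $\mathcal L$ is rational. Lemma \ref{next} gives (S1).

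For (S2), suppose that a good row in $S_n$ is refined subject to (R1)--(R3). The new entries lie in $S_{n+N}$, they are correctly labeled, and there are at least $16L$ of them. Suppose that two of them are at distance at most $13c$. They are children of entries $g_q$ and $g_{q'}$ as in (R1), and $|q-q'|\leq L$ by ($**$). So their block numbers differ by at most $18L+L+18L$, and (R3) applies to them. Hence the new sequence is straight.

Finally, (S3) holds because the entries of a good row are distinct, and successive rows lie in different spheres.
\end{proof}

\subsection{Consequences}
We can now prove a statement which is more general than the negative part of Theorem \ref{main}.

\begin{T}\label{subgroup}
Let $M$ be a finitely presented inverse monoid. Suppose that some subgroup of $M$ is a Baumslag--Solitar group, or a hyperbolic group which is not virtually free. Then some coloring extension of $M$ has unsolvable word problem.
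\end{T}

\begin{proof}
By Dunwoody's theorem \cite{Dun}, a hyperbolic group is the fundamental group of a finite graph of groups with finite edge groups, and with vertex groups having at most one end. The vertex groups are quasiconvex, hence hyperbolic \cite[Proposition 1.2]{Bow}. If they are all finite, then the group is virtually free. So by Theorem \ref{hypscaffold} and Lemma \ref{BS}, $M$ has a finitely generated subgroup $H$ whose Cayley graph has a scaffold.

Let $e$ be the identity of $H$, and represent the generators of $H$ by words in the generators of $M$. The group $H$ lies in the $\mathcal R$-class of $e$. If $x\in H$ and the word $u$ represents an element of $H$, then $u$ labels a path from $x$ to $xu$ in $\Sch(e)$. So the scaffold transfers to $\Sch(e)$, and Theorem \ref{scaffold} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{vfree} gives (1) $\Rightarrow$ (2). Theorem \ref{solv} gives (2) $\Rightarrow$ (3) and (1) $\Rightarrow$ (4). If $G$ is not virtually free, regard it as a finitely presented $E$-unitary inverse monoid, whose only Sch\"utzenberger graph is its Cayley graph. Theorem \ref{subgroup} and Lemma \ref{color} give the monoid in the last assertion, so (3) and (4) both fail.
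\end{proof}

The same proof gives the conclusion of Theorem \ref{main} for every finitely presented group which contains a Baumslag--Solitar group, such as $\Z^2$. It therefore covers every class of finitely presented groups whose members either are hyperbolic or contain such a subgroup. Examples are Coxeter groups (by Moussong's theorem), Artin groups, and fundamental groups of compact $3$-manifolds (by geometrization). According to the recent preprint \cite{OAI}, one-relator groups form another such class.

A hyperbolic group which is not virtually free contains a quasi-isometrically embedded hyperbolic plane \cite{BK}. Question 6.1 of \cite{GSS} asks whether this dichotomy can fail for finitely presented inverse monoids. It can, and excluding hyperbolic planes does not restore solvability.

\begin{T}\label{halfplane}
There are a finitely presented inverse monoid with unsolvable word problem and a constant $\delta$ such that every Sch\"utzenberger graph is $\delta$-hyperbolic, and none admits a quasi-isometric embedding of $\mathbb H^2$. The monoid is not tree-like.
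\end{T}

\begin{proof}
Let $M$ have generators $a,t,z$ and relations
\[
aa^{-1}=a^{-1}a=tt^{-1}=1,\qquad at=ta^2,\qquad tat^{-1}=z,\qquad xz=zx=z\quad(x=a,t,z).
\]
Then $z$ is a zero, $ta^{2i}t^{-1}=a^i$ and $ta^{2i+1}t^{-1}=z$. So each nonzero element has the form $p^{-1}q$, where $p,q$ are words in $a^{\pm1}$ and $t$. Since $pp^{-1}=qq^{-1}=1$, all nonzero elements are $\mathcal D$-related to $1$.

Let $\Theta$ have vertex set $\N\times\Z$, with edges $(k,i)\xrightarrow{a}(k,i+1)$ and $(k,i)\xrightarrow{t}(k+1,2i)$. It is deterministic and $P$-complete, so there is a morphism $\Sch(1)\to\Theta$ taking $1$ to $(0,0)$. If $p^{-1}q$ is $\mathcal R$-related to $1$, then $p^{-1}$ can be read from $(0,0)$, so $p$ does not involve $t$. Thus the vertices of $\Sch(1)$ are the elements $t^ka^i$, and the morphism is an isomorphism. Every Sch\"utzenberger graph of $M$ is therefore $\Theta$ or a single vertex.

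A closed half of $\mathbb H^2$ has the metric $dr^2+\cosh^2r\,dx^2$, where $r\geq0$. Place $(k,i)$ at $r=k\log2$, $x=2^{-k}i$. Then $\Theta$ becomes the $1$-skeleton of a tiling by rectangles which are uniformly bi-Lipschitz to the unit square. So $\Theta$ is quasi-isometric to the half-plane, which is hyperbolic and whose boundary at infinity is an arc. In particular it is not tree-like. A quasi-isometric embedding of $\mathbb H^2$ would embed a circle in this arc, which is impossible.

By Lemma \ref{BS} with $m=1$ and $n=2$, the graph $\Theta$ has a scaffold. Now apply Theorem \ref{scaffold} and Lemma \ref{color}.
\end{proof}

\section{Open questions}

Corollary \ref{vfree} holds for all virtually free groups, but our converse needs a scaffold, and we have only constructed scaffolds from hyperbolic and Baumslag--Solitar subgroups.

\begin{Ques}
Is every finitely presented group which is not virtually free the greatest group image of a finitely presented $E$-unitary inverse monoid with unsolvable word problem?
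\end{Ques}

By Theorem \ref{thick}, an inverse monoid which is finitely presented and not tree-like always has a Sch\"utzenberger graph with a grid minor. What is missing in general is a finite-state way of laying out rows in it.

\begin{Ques}
Does every finitely presented inverse monoid which is not tree-like have a coloring extension with unsolvable word problem? Is this true when its Sch\"utzenberger graphs are hyperbolic?
\end{Ques}

Finally, our coloring relations are not of the form $w=1$, while those in the hyperbolic example of \cite{GSS} are.

\begin{Ques}
For which hyperbolic groups $G$ does every finitely presented $E$-unitary inverse monoid with greatest group image $G$, and with all relations of the form $w=1$, have solvable word problem?
\end{Ques}

\end{document}
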